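\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Best constants in noncommutative Khintchine inequalities]{The best constants in noncommutative Khintchine-type inequalities for $1\le p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haagerup and Musat found the sharp lower constant $1/\sqrt2$ in two Khintchine inequalities with matrix coefficients at $p=1$. We determine the sharp constant in both for all $1\le p<2$. It equals $2^{1/2-1/p}$ for $p\le 4/3$ and $2^{1/p-1}$ for $p\ge 4/3$. This holds for complex Gaussian and Steinhaus variables, for the functions $e^{i2^kt}$, and for the generators of the CAR algebra in a quasi-free state. For Rademacher and real Gaussian variables we obtain the same sharp constant on an interval $[1,p_0]$ with $p_0>1$, and on $[3/2,2)$. As an application, for $1<p<2$ every subspace of a quotient of $R_p\oplus_pC_p$ embeds into the $L^p$-space of the hyperfinite III$_1$ factor with cb-isomorphism constant less than $\sqrt2$.
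\end{abstract}

\maketitle

\section{Introduction}

Let $r_1,r_2,\ldots$ be the Rademacher functions. The best constant in the classical inequality
\[ A_p\Big(\sum_i a_i^2\Big)^{1/2}\le \Big\|\sum_i a_ir_i\Big\|_p,\qquad a_i\in\mathbb R, \]
was found by Szarek \cite{Sz} for $p=1$ and by Haagerup \cite{Ha} for all $0<p<2$.

To state the matrix version, fix $1\le p<2$ and let $\|\cdot\|_p$ be the norm of the Schatten class $S_p^n$. For a tuple $x=\{x_i\}_{i=1}^d$ in $M_n(\C)$ put
\[ \|x\|_{C,p}=\Big\|\Big(\sum_i x_i^*x_i\Big)^{1/2}\Big\|_p,\qquad
\|x\|_{R,p}=\Big\|\Big(\sum_i x_ix_i^*\Big)^{1/2}\Big\|_p, \]
\[ |||x|||_p=\inf\{\|y\|_{C,p}+\|z\|_{R,p}\,;\ x_i=y_i+z_i\}. \]
By theorems of Lust-Piquard \cite{Lus} for $p>1$ and of Lust-Piquard and Pisier \cite{LPP} for $p=1$,
\begin{equation}\label{kh}
c_1|||x|||_p\le\Big\|\sum_{i=1}^d x_i\otimes\xi_i\Big\|_{L^p(\Omega;S_p^n)}\le c_2|||x|||_p
\end{equation}
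with positive constants independent of $d$ and $n$. Here the $\xi_i$ may be independent Rademacher, Steinhaus or Gaussian variables, or the functions $e^{i2^kt}$.

For $p=1$, Haagerup and Musat \cite{HM} proved that the best constants for the complex sequences are $c_1=1/\sqrt2$ and $c_2=1$. For Rademacher functions they obtained $c_1\ge1/\sqrt3$, and Chuah, Liu and Mei \cite{CLM} have since shown that $c_1=1/\sqrt2$ for Rademacher and real Gaussian variables. Sharp upper bounds at even integer exponents are due to Buchholz \cite{Bu}. We are not aware of a published determination of $c_1$ for $1<p<2$, although in the complex case the right lower bound at $p=4/3$ follows by duality from the classical fourth moment estimate.

We show that for the complex sequences the best value of $c_1$ is
\begin{equation}\label{kp}
k_p=\min\{2^{\frac12-\frac1p},\,2^{\frac1p-1}\}=
\begin{cases}2^{\frac12-\frac1p},&1\le p\le 4/3,\\ 2^{\frac1p-1},&4/3\le p<2.\end{cases}
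\end{equation}
For Rademacher and real Gaussian variables we prove that $c_1=k_p$ when $1\le p\le p_0$ and when $3/2\le p<2$. Here $p_0>1$ is an absolute constant, which we do not compute. We expect $c_1=k_p$ also for $p_0<p<3/2$, but there we prove only that $0.87\,k_p\le c_1\le k_p$.

The proof in \cite{HM} treats the dual inequality by truncation and iteration. We instead solve a nonlinear equation. After passing to self-adjoint matrices, we write the given sum as $\sigma^\beta H+H\sigma^\beta$, where $H$ is another sum of the same kind and $\sigma=\E H^2$. For a suitable $\beta$, pairing with a power of $H$ reduces (\ref{kh}) to an inequality between moments of one probability measure on $[0,\infty)$.

Several ingredients come from earlier work. Anticommutators of this form underlie the extrapolation arguments of Pisier \cite{Pi2} and of Pisier and Ricard \cite{PR}. Our equation is a variant of the factorization that Cadilhac \cite{Ca} derived from optimal decompositions in $L^1$, which is also used in \cite{CLM}. In the complex case the moment inequality is Littlewood's classical fourth moment argument. In the real case we start from a matrix version of the inequality $\E|X|^3\le2\,\E|X|\,\E X^2$ of Tang and Tkocz \cite{TT}. To go past $p=1$ we then have to remove the contribution of small eigenvalues from it. The examples that prove sharpness for $p\le4/3$ are those of Haagerup and Itoh \cite{HI}, as in \cite{HM}.

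The second part of the paper concerns the weighted inequality for the CAR algebra. It is due to Junge \cite{Ju} for $p=1$ and to Xu \cite{Xu} for $p>1$; see also Junge and Parcet \cite{JP}. Its sharp form at $p=1$ is the second main result of \cite{HM}. We prove that its best lower constant is again $k_p$, for all $1\le p<2$. This gives an explicit constant in Xu's embedding theorem for subspaces of quotients of $R_p\oplus_pC_p$.

Throughout, $1\le p<2$, $1/p+1/q=1$, and $\Tr$ is the non-normalized trace. For random matrices, $\|\cdot\|_p$ refers to the trace $\tau=\Tr\otimes\E$. We prove the lower bounds for the norm
\[ N_p(x)=2^{1/q}\inf\{(\|y\|_{C,p}^p+\|z\|_{R,p}^p)^{1/p}\,;\ x_i=y_i+z_i\}, \]
which satisfies $N_p(x)\ge|||x|||_p$.

\section{The noncommutative Khintchine inequality for $1\le p<2$}

\noindent I. The complex Gaussian case\medskip

Let $\gamma_1,\gamma_2,\ldots$ be independent standard complex Gaussian variables, so that $\E|\gamma_i|^2=1$.

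\begin{theorem}\label{thG}
For $1\le p<2$, all $d,n\in\mathbb N$ and all $x_1,\ldots,x_d\in M_n(\C)$,
\begin{equation}\label{main}
k_p|||x|||_p\le k_pN_p(x)\le\Big\|\sum_{i=1}^dx_i\otimes\gamma_i\Big\|_p\le|||x|||_p .
\end{equation}
\end{theorem}

We first reduce the lower bound to a scalar problem. Fix an exponent $\ell>2$ and put
\[ \beta=\tfrac12(\ell/p-1)>0,\qquad\kappa=\ell/q,\qquad\text{so that}\quad 2\beta+1+\kappa=\ell . \]
Let $H\ne0$ be a self-adjoint random matrix with finite moments of all orders, and let $\sigma\neq0$ be a non-random positive matrix of the same size. Write $\sigma^{1/2}=\sum_rrQ_r$ for the spectral decomposition, and set
\[ T=\Tr\sigma^{\ell/2},\qquad L=\tau(|H|^\ell)/T . \]
Define a probability measure $\mu$ on $[0,\infty)$, with moments $m_s$, by
\begin{equation}\label{mu}
\int f\,d\mu=\frac1T\sum_{r>0}r^\ell\,\tau\big(Q_rf(|H|/r)\big),\qquad m_s=\int u^s\,d\mu(u).
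\end{equation}
Then
\begin{equation}\label{mom}
m_s=\tau\big(\sigma^{(\ell-s)/2}|H|^s\big)/T\quad(0<s<\ell),\qquad m_\ell\le L,
\end{equation}
and $m_\ell=L$ if $HQ_0=0$.

\begin{prop}\label{red}
Let $\xi_1,\ldots,\xi_d$ be orthonormal random variables with finite moments of all orders, and let $x\ne0$. There are $h_1,\ldots,h_d\in M_n(\C)$, not all zero, with the following property. If
\begin{equation}\label{dil}
X=\sum_ih_i\otimes\xi_i,\qquad H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad\sigma=\E H^2,
\end{equation}
then $m_2=1$, $m_\ell=L$, and
\[ \Big\|\sum_ix_i\otimes\xi_i\Big\|_p\ge m_{1+\kappa}\,L^{-1/q}\,N_p(x). \]
\end{prop}

The proof uses two lemmas, which are needed again in Section 3.

\begin{lemma}\label{holder}
For any $H$ and $\sigma$ as in {\rm(\ref{mu})},
\[ \|\sigma^\beta H+H\sigma^\beta\|_p\ge2\,T^{1/p}\,m_{1+\kappa}\,L^{-1/q}. \]
\end{lemma}

\begin{proof}
Let $Z=\operatorname{sgn}(H)|H|^\kappa$. Then $\|Z\|_q=(LT)^{1/q}$. Since $HZ=ZH=|H|^{1+\kappa}$, formula (\ref{mom}) gives
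\[ \tau\big((\sigma^\beta H+H\sigma^\beta)Z\big)=2\tau(\sigma^\beta|H|^{1+\kappa})=2Tm_{1+\kappa}. \]
Now apply H\"older's inequality.
\end{proof}

\begin{lemma}\label{onto}
Let $\Phi$ be a continuous map of a finite dimensional Hilbert space into itself, positively homogeneous of some positive degree. If $\operatorname{Re}\langle\Phi(h),h\rangle>0$ for all $h\ne0$, then $\Phi$ is onto.
\end{lemma}

\begin{proof}
Given $x$, we have $\operatorname{Re}\langle\Phi(h)-x,h\rangle>0$ on a sphere of large radius $R$. If $\Phi(h)\neq x$ on the whole ball, then $h\mapsto R\,(x-\Phi(h))/\|x-\Phi(h)\|$ is a continuous self-map of the ball with no fixed point. This contradicts Brouwer's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
For $h\in M_n(\C)^d$ let $\sigma_1=\sum_ih_ih_i^*$, $\sigma_2=\sum_ih_i^*h_i$ and
\[ \Phi(h)_i=\sigma_1^\beta h_i+h_i\sigma_2^\beta . \]
For the Hilbert--Schmidt inner product, $\langle\Phi(h),h\rangle=\Tr\sigma_1^{1+\beta}+\Tr\sigma_2^{1+\beta}$. By Lemma \ref{onto} we can choose $h$ with $\Phi(h)=x$. In (\ref{dil}) we have $\sigma=\sigma_1\oplus\sigma_2$. The relation $\sigma=\E H^2$ gives $m_2=1$ and $HQ_0=0$.

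Put $y_i=h_i\sigma_2^\beta$ and $z_i=\sigma_1^\beta h_i$. Then $\sum y_i^*y_i=\sigma_2^{\ell/p}$ and $\sum z_iz_i^*=\sigma_1^{\ell/p}$. Hence $\|y\|_{C,p}^p+\|z\|_{R,p}^p=T$, and $N_p(x)\le2^{1/q}T^{1/p}$. On the other hand, with $Y=\sum x_i\otimes\xi_i$,
\begin{equation}\label{anti}
\sigma^\beta H+H\sigma^\beta=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.
\end{equation}
This matrix has norm $2^{1/p}\|Y\|_p$, so Lemma \ref{holder} finishes the proof.
\end{proof}

\begin{lemma}\label{four}
Suppose that $\ell=4$, $m_2=1$ and $L\le L_0$. Then
\[ m_{1+\kappa}L^{-1/q}\ge\begin{cases}L_0^{1/2-1/p},&1\le p\le4/3,\\ L_0^{1/p-1},&4/3\le p<2.\end{cases} \]
\end{lemma}

\begin{proof}
If $p\ge4/3$, then $1+\kappa\ge2$, and $m_{1+\kappa}\ge1$ by Jensen's inequality. If $p\le4/3$, then $\kappa\le1$, and H\"older's inequality gives $1=m_2^{3-\kappa}\le m_{1+\kappa}^2m_4^{1-\kappa}$. Thus $m_{1+\kappa}\ge L_0^{(\kappa-1)/2}$, and $(\kappa-1)/2-1/q=1/2-1/p$.
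\end{proof}

\begin{proof}[Proof of Theorem \ref{thG}]
The upper bound is standard. By concavity, $\E\Tr(Y^*Y)^{p/2}\le\Tr(\E Y^*Y)^{p/2}$ for every random matrix $Y$, and likewise for $YY^*$. So $\|\sum x_i\otimes\xi_i\|_p\le\min\{\|x\|_{C,p},\|x\|_{R,p}\}$ for every orthonormal family, and the triangle inequality applies.

For the lower bound use Proposition \ref{red} with $\ell=4$. Since $\E(\bar\gamma_i\gamma_j\bar\gamma_k\gamma_l)=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}$,
\begin{equation}\label{wick}
\tau(H^4)=2\tau((X^*X)^2)=2(\Tr\sigma_1^2+\Tr\sigma_2^2)=2T .
\end{equation}
Thus $L=2$, and Lemma \ref{four} applies.
\end{proof}

\begin{rem}\label{stein}\rm
Theorem \ref{thG} also holds for independent Steinhaus variables and for $\xi_k(t)=e^{i2^kt}$ on $([0,2\pi],dt/2\pi)$. In both cases $\E(\bar\xi_i\xi_j\bar\xi_k\xi_l)$ is $1$ if $\{i,k\}=\{j,l\}$ as multisets, and $0$ otherwise. So (\ref{wick}) becomes $\tau(H^4)=2T-2\sum_i\Tr(h_i^*h_i)^2\le2T$.
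\end{rem}

Next we show that the constants cannot be improved.

\begin{theorem}\label{best}
Let $1\le p<2$. For every infinite orthonormal sequence, the best lower constant in {\rm(\ref{kh})} satisfies $c_1\le k_p$. For complex Gaussian variables, Steinhaus variables and the functions $e^{i2^kt}$, the best constants are
\[ c_1=k_p,\qquad c_2=1 . \]
\end{theorem}

\begin{proof}
Let $|\xi|=(\sum_{i\le d}|\xi_i|^2)^{1/2}$, so that $\|\,|\xi|\,\|_p\le\sqrt d$. H\"older's inequality for block rows and columns gives
\begin{equation}\label{dual}
\sum_i\Tr(x_i^*x_i)\le|||x|||_p\max\{\|x\|_{C,q},\|x\|_{R,q}\}.
\end{equation}

The first example is from \cite{HI}. Let $d=2m+1$ and $n=\binom dm$. Let $x_i:\Lambda^m\C^d\to\Lambda^{m+1}\C^d$ be exterior multiplication by the $i$-th basis vector, viewed as an $n\times n$ matrix. Then $\sum x_i^*x_i=\sum x_ix_i^*=(m+1)I$, so $|||x|||_p=n^{1/p}\sqrt{m+1}$ by (\ref{dual}). Exterior multiplication by any unit vector is a partial isometry of rank $\binom{d-1}m=n(m+1)/d$. Therefore
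\begin{equation}\label{HIex}
\Big\|\sum_ix_i\otimes\xi_i\Big\|_p=\frac{\|\,|\xi|\,\|_p}{\sqrt d}\Big(\frac{d+1}{2d}\Big)^{\frac1p-\frac12}|||x|||_p .
\end{equation}
Letting $d\to\infty$ gives $c_1\le2^{1/2-1/p}$.

Next let $x_i=e_{i0}+e_{0i}\in M_{d+1}(\C)$. The only nonzero singular value of $\sum\xi_ix_i$ is $|\xi|$, with multiplicity two. Hence $\|\sum x_i\otimes\xi_i\|_p\le2^{1/p}\sqrt d$. Since $\sum x_i^2=\operatorname{diag}(d,1,\ldots,1)$ and $q>2$, (\ref{dual}) gives
\[ |||x|||_p\ge\frac{2d}{d^{1/2}+d^{1/q}}=(2-o(1))\sqrt d . \]
Thus $c_1\le2^{1/p-1}$.

Finally, for $x_i=e_{i0}$ we have $|||x|||_p\le\sqrt d$ and $\|\sum x_i\otimes\xi_i\|_p=\|\,|\xi|\,\|_p$. The latter is $(1+o(1))\sqrt d$ for unimodular or Gaussian variables, so $c_2\ge1$. The opposite inequalities are Theorem \ref{thG} and Remark \ref{stein}.
\end{proof}

\begin{rem}\rm
For $1\le p\le4/3$ and a fixed number $d$ of terms one has
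\[ \Big\|\sum_{i=1}^dx_i\otimes\gamma_i\Big\|_p\ge\frac1{\sqrt d}\Big(\frac{\Gamma(d+p/2)}{\Gamma(d)}\Big)^{\frac1p}\Big(\frac{d+1}{2d}\Big)^{\frac1p-\frac12}|||x|||_p , \]
and by (\ref{HIex}) equality is attained for every odd $d$. Indeed, the variables $\xi_i=\sqrt d\,\gamma_i/|\gamma|$ are orthonormal, the vector they form is independent of $|\gamma|$, and $\E|\gamma|^s=\Gamma(d+s/2)/\Gamma(d)$. By (\ref{wick}) they have $L=2d/(d+1)$, so Proposition \ref{red} and Lemma \ref{four} give the claim.
\end{rem}

\medskip\noindent II. The Rademacher case\medskip

Let $g_1,g_2,\ldots$ be independent standard real Gaussian variables.

\begin{theorem}\label{thR}
There is an absolute constant $p_0>1$ such that, for $1\le p\le p_0$ and for $3/2\le p<2$, the inequalities {\rm(\ref{main})} hold with $r_i$ or $g_i$ in place of $\gamma_i$. For these $p$ the best constants are $c_1=k_p$ and $c_2=1$. For $p_0<p<3/2$ the inequalities hold with $k_p$ replaced by $2^{-3/16}k_p$.
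\end{theorem}

The upper bound and the examples proving sharpness were given in Part I. For the lower bound it is enough to treat Gaussian variables, by the following lemma.

\begin{lemma}\label{cliff}
If $\|\sum x_i\otimes g_i\|_p\ge cN_p(x)$ for all $d$, $n$ and $x$, then the same holds for the $r_i$.
\end{lemma}

\begin{proof}
Take $J\ge2$ anticommuting self-adjoint unitary matrices. Let $W_{i1},\ldots,W_{iJ}$ be their copies in the $i$-th factor of a $d$-fold tensor product $M_D(\C)$, and put $\tilde x_{ij}=J^{-1/2}x_i\otimes W_{ij}$. The matrix $J^{-1/2}\sum_jg_{ij}W_{ij}$ has eigenvalues $\pm R_i$ with equal multiplicities, where $R_i^2=J^{-1}\sum_jg_{ij}^2$. Hence, with the $r_i$ independent of the $R_i$,
\[ \Big\|\sum_{i,j}\tilde x_{ij}\otimes g_{ij}\Big\|_p=D^{1/p}\Big\|\sum_ix_i\otimes R_ir_i\Big\|_p . \]
The dual norm of $N_p$ at $h$ is $2^{-1/q}$ times the $l^q$-norm of $(\|h\|_{C,q},\|h\|_{R,q})$. Passing from $h$ to $\tilde h$ multiplies it by $D^{1/q}$, while $\langle\tilde x,\tilde h\rangle=D\langle x,h\rangle$. So $N_p(\tilde x)\ge D^{1/p}N_p(x)$. As $J\to\infty$, $R_i\to1$ in $L^p$, and the claim follows.
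\end{proof}

We apply Proposition \ref{red} with $\xi_i=g_i$ and $\ell=2+\alpha$, where $0<\alpha\le1$. Now $H$ is a real Gaussian sum with self-adjoint coefficients, and $\sigma=\E H^2$. Rescaling $H$ does not change $\mu$, so we assume $T=1$.

Let $H=\sum_ssP_s$ be the spectral decomposition, and let $H'$ be an independent copy of $H$. Define a finite positive symmetric measure $\pi$ on $\mathbb R^2$ by
\[ \int K\,d\pi=\E\sum_{s,t}K(s,t)\Tr(P_sH'P_tH'). \]
Its marginals are given by $\int f(s)\,d\pi=\tau(\sigma f(H))$.

Let $G$ be a $C^1$ function whose derivative grows at most polynomially, and let $G^{[1]}(s,t)=(G(s)-G(t))/(s-t)$, extended by continuity. The derivative of $G$ at the matrix $H$ in the direction $H'$ is $\sum_{s,t}G^{[1]}(s,t)P_sH'P_t$; see \cite[Section V.3]{Bh}. Gaussian integration by parts therefore gives
\begin{equation}\label{ibp}
\tau(HG(H))=\int G^{[1]}\,d\pi .
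\end{equation}

For $(s,t)\neq(0,0)$ put $z=t/s$ if $|t|\le|s|$, and $z=s/t$ otherwise. Let $\varrho$ be the image of $\max\{|s|,|t|\}^\alpha d\pi$ under this map. It is a finite measure on $[-1,1]$. If $K$ is symmetric and $K(cs,ct)=|c|^\alpha K(s,t)$ for all real $c$, then $\int K\,d\pi=\int K(1,z)\,d\varrho$.

\begin{lemma}\label{bridge}
We have
\begin{equation}\label{slack}
2m_\alpha-m_{2+\alpha}=\int\frac{|z|^\alpha-z}{1-z}\,d\varrho(z).
\end{equation}
The integrand, extended by continuity to $z=1$, is at least $(1-\alpha)|z|^\alpha$. In particular $m_{2+\alpha}\le2m_\alpha$.
\end{lemma}

\begin{proof}
By (\ref{mom}), $2m_\alpha=2\tau(\sigma|H|^\alpha)=\int(1+|z|^\alpha)\,d\varrho$. By (\ref{ibp}) with $G(t)=t|t|^\alpha$, we have $m_{2+\alpha}=\int(1-z|z|^\alpha)(1-z)^{-1}d\varrho$. Subtracting gives (\ref{slack}). For $z\le0$ the integrand is at least $|z|^\alpha$. For $z>0$ use $1-z^{1-\alpha}\ge(1-\alpha)(1-z)$.
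\end{proof}

This suffices for $p=1$ and for $p\ge3/2$. For $p$ slightly above $1$ it does not, because near $u=0$ the function $u^\alpha$ is much larger than $u^{1+\kappa}$. We show that small values of $u$ can be left out of $m_\alpha$. The error is measured by
\[ \mathcal D=\int\delta\,d\mu,\qquad\delta(u)=u^{5/4}(u-\sqrt2)^2(1+u)^{\alpha-5/4}, \]
which vanishes on measures supported by $\{0,\sqrt2\}$.

\begin{lemma}\label{key}
There is an absolute constant $\eps_0\in(0,1/4]$ such that, if $0<\eps\le\eps_0$, $\alpha=1-\eps$ and $b=\eps^9$, then
\[ m_{2+\alpha}\le2\int_{u>b/4}u^\alpha\,d\mu+\eps\mathcal D . \]
\end{lemma}

\begin{proof}
Fix a smooth even function $\varphi\ge0$, supported in $1\le|t|\le2$, with $\int_1^2\varphi(w)^2dw/w=1$. The constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $\varphi$; note that $3/4\le\alpha<1$ and $b\le1/4$. For $\lambda>0$ let $G_\lambda(t)=t\varphi(t/\lambda)$. We compare three ways of taking the part of $H'$ at scale $\lambda$:
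\[ A_\lambda=\sum_{s,t}G_\lambda^{[1]}(s,t)P_sH'P_t,\qquad B_\lambda=G_\lambda(H'),\qquad C_\lambda=H'\varphi(\sqrt{2\sigma}/\lambda). \]
The first two are self-adjoint. Let $\Pi_\lambda=1_{[\lambda,2\lambda]}(|H|)$, and write $f_\lambda=f(H/\lambda)$ for a function $f$. For a family of random matrices put $\nn{Z_\lambda}^2=\int_0^\infty\|Z_\lambda\|_2^2\,\lambda^{\alpha-1}d\lambda$. Set
\[ \mathcal E=\nn{A_\lambda-B_\lambda}^2+\nn{B_\lambda-C_\lambda}^2+\nn{\Pi_\lambda A_\lambda\Pi_\lambda}^2, \]
\[ \mathcal N=\int|z|^{5/4}d\varrho,\qquad\mathcal K=\mathcal D+\mathcal N+\mathcal E . \]

\emph{Step 1.} We claim that
\begin{equation}\label{s1}
\mathcal E\lesssim\mathcal D+\mathcal N+\Big|\int z\,d\varrho\Big| .
\end{equation}
In particular $\mathcal K$ is finite.

The matrix $G_\lambda(H)$ is an odd function of $(g_1,\ldots,g_d)$. Let $n_k$ be the squared $L^2$-norm of its Hermite component of degree $k$, so that $n_k=0$ for even $k$. Since $A_\lambda=\sum_ig_i'\,\partial_i\big(G_\lambda(H)\big)$, where the $g_i'$ are the variables of $H'$, we have
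\[ \|A_\lambda\|_2^2=\sum_kkn_k,\qquad\|B_\lambda\|_2^2=\sum_kn_k,\qquad\tau(A_\lambda B_\lambda)=n_1 . \]
It follows that
\begin{align*}
\|A_\lambda-B_\lambda\|_2^2=\sum_{k\ge3}(k+1)n_k&\le2\big(\|A_\lambda\|_2^2-\|B_\lambda\|_2^2\big)\\
&=2\int st\,\Big(\frac{\varphi(s/\lambda)-\varphi(t/\lambda)}{s-t}\Big)^2d\pi .
\end{align*}
The last equality uses $\|A_\lambda\|_2^2=\int(G_\lambda^{[1]})^2d\pi$ and (\ref{ibp}) for $G(t)=t\varphi(t/\lambda)^2$. Integrating in $\lambda$ gives $\nn{A_\lambda-B_\lambda}^2\le2\int\Theta\,d\varrho$, where
\[ \Theta(z)=\frac z{(1-z)^2}\int_0^\infty\big(\varphi(1/\lambda)-\varphi(z/\lambda)\big)^2\lambda^{\alpha-1}d\lambda . \]
This function is uniformly bounded. For $|z|<1/2$ the two terms have disjoint supports, so $\Theta(z)=cz(1+|z|^\alpha)(1-z)^{-2}$ with a constant $0<c\le1$. Hence $\Theta(z)=cz+O(|z|^{5/4})$ on $[-1,1]$. This bounds the first term of $\mathcal E$.

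For the second term, since $H'$ and $H$ have the same law,
\[ \|B_\lambda-C_\lambda\|_2^2=\E\sum_{s,r}s^2\big(\varphi(s/\lambda)-\varphi(\sqrt2\,r/\lambda)\big)^2\Tr(P_sQ_r). \]
The terms with $r=0$ vanish because $HQ_0=0$. Therefore
\[ \nn{B_\lambda-C_\lambda}^2=\int u^2\int_0^\infty\big(\varphi(u/\lambda)-\varphi(\sqrt2/\lambda)\big)^2\lambda^{\alpha-1}d\lambda\,d\mu(u)\lesssim\mathcal D , \]
as the inner integral is $O((u-\sqrt2)^2)$ on $[1,2]$ and $O(1+u^\alpha)$ everywhere.

Finally, the $G_\lambda$ are uniformly Lipschitz, so $\|\Pi_\lambda A_\lambda\Pi_\lambda\|_2^2\lesssim\pi\{\lambda\le|s|,|t|\le2\lambda\}$. The third term of $\mathcal E$ is thus $\lesssim\varrho\{|z|\ge1/2\}\lesssim\mathcal N$. This proves (\ref{s1}).

\emph{Step 2.} We compare $\mu$ and $\varrho$ near zero. For $|t|\le\lambda/2$, the kernel $G_\lambda^{[1]}(s,t)$ vanishes unless $\lambda\le|s|\le2\lambda$, and then it equals $\varphi(s/\lambda)/(1-z)$. Let $f$ and $k$ be bounded real Borel functions, both even or both odd, with $f$ supported in $[-1/2,1/2]$. The substitution $w=|s|/\lambda$ and the symmetry of $\pi$ give
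\begin{equation}\label{FA}
\int_0^\infty\tau(f_\lambda A_\lambda k_\lambda A_\lambda)\lambda^{\alpha-1}d\lambda
=\frac12\int\!\!\int_1^2f(zw)k(w)\varphi(w)^2\frac{dw}{w^{1+\alpha}}\,\frac{d\varrho(z)}{(1-z)^2}.
\end{equation}
For even $f$, averaging first over $H'$ gives in the same way
\begin{equation}\label{FC}
\int_0^\infty\tau(f_\lambda C_\lambda^*C_\lambda)\lambda^{\alpha-1}d\lambda
=2^{\alpha/2}\int\!\!\int_1^2f\Big(\frac{uw}{\sqrt2}\Big)\varphi(w)^2\frac{dw}{w^{1+\alpha}}\,d\mu(u).
\end{equation}

First let $f(t)=|t|^{5/8}1_{|t|\le2b}$. Applying these formulas to $f^2$, with $k=1$, we obtain
\begin{equation}\label{s2}
\int_{|z|\le b}|z|^{5/4}d\varrho\lesssim\nn{A_\lambda f_\lambda}^2\lesssim\nn{C_\lambda f_\lambda}^2+b^{5/4}\mathcal E\lesssim\mathcal D+b^{5/4}\mathcal E .
\end{equation}

Next suppose that $f$ is even or odd and $|f(t)|\le|t|^{3/4}1_{|t|\le b}$. By (\ref{FA}), $\nn{A_\lambda f_\lambda}^2\lesssim b^{1/4}\mathcal N$. Since $\|f\|_\infty\le b^{3/4}$, it follows that
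\begin{equation}\label{small}
\nn{A_\lambda f_\lambda}+\nn{B_\lambda f_\lambda}+\nn{C_\lambda f_\lambda}\lesssim b^{1/8}\mathcal K^{1/2}.
\end{equation}

Now take $f(t)=|t|^\alpha1_{|t|\le b/2}$ and $k=1$. We have
\[ \big|\tau\big(f_\lambda(A_\lambda^2-C_\lambda^*C_\lambda)\big)\big|\le\|A_\lambda-C_\lambda\|_2\big(\|A_\lambda f_\lambda\|_2+\|C_\lambda f_\lambda\|_2\big). \]
By (\ref{small}) and the Cauchy--Schwarz inequality, (\ref{FA}) and (\ref{FC}) differ by $O(b^{1/8}\mathcal K)$. By the normalization of $\varphi$, (\ref{FA}) is at most $\frac12\int_{|z|\le b/2}|z|^\alpha d\varrho+O(b^{1/2}\mathcal N)$, and (\ref{FC}) is at least $\int_{u\le b/4}u^\alpha d\mu$. Thus
\begin{equation}\label{conv}
2\int_{u\le b/4}u^\alpha\,d\mu\le\int_{|z|\le b/2}|z|^\alpha\,d\varrho+O(b^{1/8}\mathcal K).
\end{equation}

\emph{Step 3.} We show that small positive and small negative values of $z$ nearly cancel. Take $f(t)=t1_{|t|\le b}$ and $k(t)=t\varphi(t)$. The right side of (\ref{FA}) is then $\frac{c'}2\int z\chi(z)(1-z)^{-2}d\varrho$, where
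\[ c'=\int_1^2w^{1-\alpha}\varphi(w)^3dw\gtrsim1,\qquad\chi(z)=\frac1{c'}\int_1^21_{|z|w\le b}\,w^{1-\alpha}\varphi(w)^3dw . \]
Note that $0\le\chi\le1$, that $\chi=1$ for $|z|\le b/2$, and that $\chi=0$ for $|z|\ge b$.

By (\ref{small}), replacing both factors $A_\lambda$ by $B_\lambda$ changes the left side of (\ref{FA}) by $O(b^{1/8}\mathcal K)$. Let $\Pi_\lambda'=1_{[\lambda,2\lambda]}(|H'|)$. We have $B_\lambda=B_\lambda\Pi'_\lambda=\Pi'_\lambda B_\lambda$, $\|B_\lambda\|_\infty\lesssim\lambda$ and $k_\lambda=G_\lambda(H)/\lambda$. Hence
\[ |\tau(f_\lambda B_\lambda k_\lambda B_\lambda)|\lesssim\|B_\lambda f_\lambda\|_2\,\|\Pi_\lambda'G_\lambda(H)\Pi_\lambda'\|_2=\|B_\lambda f_\lambda\|_2\,\|\Pi_\lambda B_\lambda\Pi_\lambda\|_2 , \]
where the equality comes from exchanging $H$ and $H'$. Since $\nn{\Pi_\lambda B_\lambda\Pi_\lambda}\lesssim\mathcal E^{1/2}$, the left side of (\ref{FA}) is $O(b^{1/8}\mathcal K)$. Removing the factor $(1-z)^{-2}$ costs $O(b^{3/4}\mathcal N)$, so
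\begin{equation}\label{cancel}
\Big|\int z\chi(z)\,d\varrho\Big|\lesssim b^{1/8}\mathcal K .
\end{equation}

\emph{Step 4.} Let $\mathcal R=\int(1-\chi)|z|^\alpha d\varrho$. By (\ref{cancel}), $|\int z\,d\varrho|\lesssim\mathcal R+b^{1/8}\mathcal K$. By (\ref{s2}), $\mathcal N\lesssim\mathcal D+\mathcal R+b^{5/4}\mathcal K$. With (\ref{s1}) this gives $\mathcal K\lesssim\mathcal D+\mathcal R+b^{1/8}\mathcal K$. Therefore $\mathcal K\lesssim\mathcal D+\mathcal R$ if $\eps_0$ is small enough.

Split the integral in (\ref{slack}) according to $1=\chi+(1-\chi)$. On the support of $\chi$ the integrand is $|z|^\alpha-z+O(b^{1/2}|z|^{5/4})$. Using (\ref{conv}) and (\ref{cancel}) for the first part, and Lemma \ref{bridge} for the second, we find
\[ 2m_\alpha-m_{2+\alpha}\ge2\int_{u\le b/4}u^\alpha\,d\mu+\eps\mathcal R-Cb^{1/8}(\mathcal D+\mathcal R) \]
with an absolute constant $C$. Since $Cb^{1/8}=C\eps^{9/8}\le\eps$ for small $\eps$, the lemma follows.
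\end{proof}

\begin{proof}[Proof of Theorem \ref{thR}]
By Lemma \ref{cliff} and Proposition \ref{red}, we need a lower bound for $m_{1+\kappa}m_\ell^{-1/q}$, for some choice of $\ell$.

\emph{The case $p\ge3/2$.} Take $\ell=3$. Then $\kappa\ge1$, so $m_{1+\kappa}\ge1$. Lemma \ref{bridge} gives $m_3\le2m_1\le2$. Thus $m_{1+\kappa}m_3^{-1/q}\ge2^{-1/q}=k_p$.

\emph{The general bound for $1\le p<3/2$.} Again take $\ell=3$, so that $0\le\kappa<1$. H\"older's inequality gives $m_{1+\kappa}\ge m_3^{\kappa-1}$. Lemma \ref{bridge} gives $m_{1+\kappa}\ge m_1^{1+\kappa}\ge(m_3/2)^{1+\kappa}$. We use the first bound if $m_3\le2^{(1+\kappa)/2}$ and the second otherwise. In both cases
\[ m_{1+\kappa}m_3^{-\kappa/3}\ge2^{(1+\kappa)(\kappa/3-1/2)}=2^{\kappa^2/3-\kappa/2}\,2^{1/2-1/p}\ge2^{-3/16}k_p . \]
For $p=1$ the middle expression equals $k_1$, which recovers the result of \cite{CLM}.

\emph{The case of $p>1$ close to $1$.} Let $\eps=1/q$, $\alpha=1-\eps$, $\ell=3-\eps$ and $b=\eps^9$, so that $\kappa=\ell\eps$. Write $v=u/\sqrt2$. Then $\int v^2d\mu=1/2$, and Lemma \ref{key} gives
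\begin{equation}\label{keyv}
\int\big(v^\ell-v^\alpha1_{u>b/4}\big)\,d\mu\le\eps\mathcal D .
\end{equation}
Consider the function
\[ \Psi(v)=v^{1+\kappa}-\eps v^\ell-(1-\eps)v^2+(\tfrac12-\eps)\big(v^\ell-v^\alpha1_{u>b/4}\big). \]
We claim that $\Psi(v)\ge c\,\delta(u)$ for all $u\ge0$, with an absolute constant $c>0$, once $\eps$ is small. There are three ranges.

On $[1/4,4]$ we have $\Psi(1)=\Psi'(1)=0$, and $\Psi\to\frac12v(v-1)^2$ in the $C^2$-norm as $\eps\to0$. So $\Psi(v)/(v-1)^2\to v/2$ uniformly.

For $v\ge4$ we have $\Psi(v)\ge(\frac12-2\eps-4^{-\alpha})v^\ell\ge v^\ell/5$.

For $v\le1/4$, note that $u>b/4$ implies $v>b/6$. Hence
\[ \Psi(v)\ge\Big(1-4^{\kappa-1}-\tfrac12(b/6)^{-\eps-\kappa}\Big)v^{1+\kappa}. \]
The bracket tends to $1/4$, because $\eps\log b\to0$. So $\Psi(v)\ge v^{5/4}/5$ for small $\eps$, and the claim is proved.

Integrate the claim and use (\ref{keyv}), assuming also $\eps\le c$. We get
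\[ \int v^{1+\kappa}d\mu\ge\eps\int v^\ell d\mu+\frac{1-\eps}2\ge\Big(\int v^\ell d\mu\Big)^{1/q}2^{-1/p}, \]
by the arithmetic-geometric mean inequality. In terms of $u$ this reads $m_{1+\kappa}m_\ell^{-1/q}\ge2^{1/2-1/p}$, as required.
\end{proof}

\section{A noncommutative Khintchine-type inequality for quotients of $R_p\oplus_pC_p$}

Let $\nu_1,\ldots,\nu_d\in[0,1]$. We realize the CAR algebra on $d$ generators as $M_2(\C)^{\otimes d}$, with
\[ a_i=\operatorname{diag}(1,-1)^{\otimes(i-1)}\otimes e_{12}\otimes I_2^{\otimes(d-i)}. \]
The quasi-free state $\omega$ with $\omega(a_i^*a_j)=\nu_i\delta_{ij}$ and $\omega(a_ia_j^*)=(1-\nu_i)\delta_{ij}$ has density $\rho=\rho_1\otimes\cdots\otimes\rho_d$, where $\rho_i=\operatorname{diag}(1-\nu_i,\nu_i)$. Let $\rho_{(i)}$ be the same product with $\rho_i$ replaced by $I_2$, and put
\[ \phi_i=a_i^*\rho_{(i)}^{1/p}. \]
Then $\|\phi_i\|_p=1$. The matrix $\rho_{(i)}$ commutes with $a_i$ and $\rho$, and for $t>0$,
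\begin{equation}\label{comm}
\rho^ta_i^*=\nu_i^t\,a_i^*\rho_{(i)}^t,\qquad a_i^*\rho^t=(1-\nu_i)^t\,a_i^*\rho_{(i)}^t .
\end{equation}
In particular, for $p=1$ the matrix $\phi_i$ is the density of the functional $b\mapsto\omega(a_i^*b+ba_i^*)$ used in \cite{HM}.

Let $\theta=1/p-1/2$. Define $|||x|||_{p,\nu}$ and $N_{p,\nu}(x)$ by the same formulas as $|||x|||_p$ and $N_p(x)$, but with the infimum over all decompositions
\begin{equation}\label{dec}
x_i=(1-\nu_i)^\theta y_i+\nu_i^\theta z_i .
\end{equation}
For $p=1$ and $0<\nu_i<1$, $|||\cdot|||_{p,\nu}$ is the weighted norm of \cite[Section 3]{HM}.

\begin{theorem}\label{thC}
For $1\le p<2$ and all $x_1,\ldots,x_d\in M_n(\C)$,
\[ k_p|||x|||_{p,\nu}\le k_pN_{p,\nu}(x)\le\Big\|\sum_{i=1}^dx_i\otimes\phi_i\Big\|_p\le|||x|||_{p,\nu}. \]
\end{theorem}

We use the following substitute for (\ref{wick}).

\begin{lemma}\label{carmom}
For $h_1,\ldots,h_d\in M_n(\C)$ let $X=\sum_ih_i\otimes\eta_i$, where $\eta_i=a_i^*\rho_{(i)}^{1/4}$, and let
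\[ \sigma_1=\sum_i\sqrt{\nu_i}\,h_ih_i^*,\qquad\sigma_2=\sum_i\sqrt{1-\nu_i}\,h_i^*h_i . \]
Then
\[ \Tr\big((\sigma_1\otimes\rho^{1/2})XX^*\big)=\Tr\sigma_1^2,\qquad\Tr\big((\sigma_2\otimes\rho^{1/2})X^*X\big)=\Tr\sigma_2^2, \]
\[ \Tr(X^*X)^2=\Tr\sigma_1^2+\Tr\sigma_2^2 . \]
\end{lemma}

\begin{proof}
Conjugation by a diagonal unitary in the $i$-th tensor factor multiplies $\eta_i$ by an arbitrary phase, and it fixes $\rho$ and the other $\eta_j$. So $\Tr(\rho^{1/2}\eta_i\eta_j^*)$ and $\Tr(\rho^{1/2}\eta_i^*\eta_j)$ vanish for $i\ne j$, and $\Tr(\eta_i^*\eta_j\eta_k^*\eta_l)$ vanishes unless $\{i,k\}=\{j,l\}$ as multisets.

The matrices $\eta_i\eta_i^*$ and $\eta_i^*\eta_i$ arise from $\rho^{1/2}$ by replacing its $i$-th factor with $e_{22}$ and $e_{11}$, respectively. Their traces against $\rho^{1/2}$ are $\sqrt{\nu_i}$ and $\sqrt{1-\nu_i}$, which gives the first two identities. Similarly, for $i\ne k$,
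\[ \Tr(\eta_i^*\eta_i\eta_k^*\eta_k)=\sqrt{(1-\nu_i)(1-\nu_k)},\qquad\Tr(\eta_i^*\eta_k\eta_k^*\eta_i)=\sqrt{\nu_i\nu_k}, \]
while $\Tr(\eta_i^*\eta_i)^2=1=(1-\nu_i)+\nu_i$. Summing these terms gives the third identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $x\ne0$ and $\ell=4$, so that $\beta/2=1/p-1/4=\theta+1/4$. In the notation of Lemma \ref{carmom}, define
\[ \Phi(h)_i=\nu_i^{\beta/2}\sigma_1^\beta h_i+(1-\nu_i)^{\beta/2}h_i\sigma_2^\beta . \]
All terms of $\langle\Phi(h),h\rangle$ are nonnegative. If $h_i\ne0$ and $\nu_i>0$, then $\Tr(h_i^*\sigma_1^\beta h_i)>0$, because the range of $h_i$ lies in that of $\sigma_1$. If $h_i\neq0$ and $\nu_i=0$, then likewise $\Tr(h_i\sigma_2^\beta h_i^*)>0$. By Lemma \ref{onto} we can choose $h$ with $\Phi(h)=x$. Put
\[ H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad\sigma=\begin{pmatrix}\sigma_1\otimes\rho^{1/2}&0\\0&\sigma_2\otimes\rho^{1/2}\end{pmatrix}, \]
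and regard $H$ as a constant random matrix. Then $T=\Tr\sigma_1^2+\Tr\sigma_2^2$, and Lemma \ref{carmom} says that $m_2=1$ and $L=2$. By (\ref{comm}), the identity (\ref{anti}) holds with $Y=\sum x_i\otimes\phi_i$. Lemmas \ref{holder} and \ref{four} give $\|Y\|_p\ge k_p2^{1/q}T^{1/p}$.

The tuples $y_i=(1-\nu_i)^{1/4}h_i\sigma_2^\beta$ and $z_i=\nu_i^{1/4}\sigma_1^\beta h_i$ satisfy (\ref{dec}), and $\|y\|_{C,p}^p+\|z\|_{R,p}^p=T$. This proves the lower bound.

For the upper bound consider any decomposition (\ref{dec}). By (\ref{comm}),
\[ \sum_i(1-\nu_i)^\theta y_i\otimes\phi_i=W(I\otimes\rho^{1/p}),\qquad W=\sum_{i:\,\nu_i<1}(1-\nu_i)^{-1/2}y_i\otimes a_i^* . \]
Let $D=(\eps I+\sum y_i^*y_i)^{1/2}$ with $\eps>0$. Then $(\mathrm{Id}\otimes\omega)(W^*W)\le D^2$, and H\"older's inequality gives
\[ \|W(I\otimes\rho^{1/p})\|_p\le\|W(D^{p/2-1}\otimes\rho^{1/2})\|_2\,\|(D^p\otimes\rho)^\theta\|_{1/\theta}\le(\Tr D^p)^{1/2+\theta}. \]
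The right side tends to $\|y\|_{C,p}$ as $\eps\to0$. The same argument, applied to the adjoint, bounds the remaining part by $\|z\|_{R,p}$.
\end{proof}

Let $C_p$ and $R_p$ be the first column and the first row of $S_p$, with the operator space structures of \cite{Pi1}. We use the following facts from that memoir. The cb-norm of a map $E\to F$ is the supremum of the norms of the induced maps $S_p^n[E]\to S_p^n[F]$. The construction $S_p^n[\,\cdot\,]$ respects subspaces, quotients and $l^p$-sums. Finally, $S_p^n[L^p(M)]=L^p(M_n(\C)\otimes M)$.

\begin{cor}
Let $1<p<2$ and $\eps>0$, and let $P$ be the hyperfinite factor of type III$_1$. Every subspace of a quotient of $R_p\oplus_pC_p$ embeds into $L^p(P)$ with cb-isomorphism constant at most $(1+\eps)/k_p$. Here $1/k_p<\sqrt2$, and $1/k_{4/3}=2^{1/4}$.
\end{cor}

\begin{proof}
It suffices to embed a quotient $E=(C_p\oplus_pR_p)/F$. Identify $E$ with $K=F^\perp\subseteq l^2\oplus l^2$, and let $U_1,U_2:K\to l^2$ be the coordinate maps. The quotient map is $(y,z)\mapsto U_1^*y+U_2^*z$. Hilbert space contractions are complete contractions on $C_p$ and on $R_p$. By polar decomposition, $E$ is therefore also the quotient defined by $(y,z)\mapsto|U_1|y+|U_2|z$, where $y,z\in K$ carry the column and row structures.

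The operators $|U_1|$ and $|U_2|$ commute, since $|U_1|^2+|U_2|^2=I$. Round their nonzero spectral values up to integer powers of $1+\eps$. This changes the norms of $S_p^n[E]$ by a factor of at most $1+\eps$. The rounded operators have a joint orthonormal eigenbasis $\{f_i\}$, and each pair of eigenvalues can be written as $t_i((1-\nu_i)^\theta,\nu_i^\theta)$ with $t_i>0$ and $\nu_i\in[0,1]$. The new norm of $\sum_{i\le d}x_i\otimes t_if_i$ is $2^{-1/q}N_{p,\nu}(x)$.

Let $M$ be the hyperfinite factor $\bigotimes_i(M_2(\C),\rho_i)$, and let $\omega_{>d}$ be the product state on the factors with $i>d$. For $d\ge i$, the element $\phi_i\otimes\omega_{>d}^{1/p}$ of $L^p(M)$ does not depend on $d$. By Theorem \ref{thC} and the inequality $|||x|||_{p,\nu}\le N_{p,\nu}(x)$, sending $t_if_i$ to this element defines an embedding with constant at most $(1+\eps)/k_p$. As in \cite{HM}, $M\bar\otimes P\cong P$, and a normal faithful conditional expectation onto $M$ gives a completely isometric inclusion $L^p(M)\subseteq L^p(P)$.
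\end{proof}

We close by showing that Theorem \ref{thC} is sharp.

\begin{theorem}
Let $1\le p<2$. The best constants for which
\[ c_1|||x|||_{p,\nu}\le\Big\|\sum_{i=1}^dx_i\otimes\phi_i\Big\|_p\le c_2|||x|||_{p,\nu} \]
holds for all $d$, $n$, $\nu$ and $x$ are $c_1=k_p$ and $c_2=1$.
\end{theorem}

\begin{proof}
For $d=n=1$ and $x_1=1$, the middle term is $1$ and $|||x|||_{p,\nu}=\max\{\nu_1,1-\nu_1\}^{-\theta}$. The choice $\nu_1=1/2$ gives $c_1\le2^{1/2-1/p}$, and $\nu_1=0$ gives $c_2\ge1$.

Now let $d=n=2$, $\nu=(0,1)$ and $x_i=e_{ii}$. Then (\ref{dec}) forces $y_1=e_{11}$ and $z_2=e_{22}$, so $|||x|||_{p,\nu}=2$. The middle term is $2^{1/p}$, and hence $c_1\le2^{1/p-1}$. Theorem \ref{thC} gives the opposite inequalities.
\end{proof}

\end{document}
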